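\documentclass[a4paper,11pt]{amsart}
\usepackage{latexsym,amssymb}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\let\op=\llbracket
\let\cl=\rrbracket
\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Cl#1{\ensuremath{\mathcal{#1}}}
\def\gen#1{\langle #1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[No irredundant basis of pseudoidentities]{A finite semigroup
  with no irredundant basis of pseudoidentities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We exhibit a finite semigroup which generates a pseudovariety that
  is not finitely based and has only finitely many covers. It follows
  that this pseudovariety admits no irredundant basis of
  pseudoidentities, which answers a question of Volkov. The example is
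  the direct product of the five-element semigroup $A_2$, the group of
  order two, and a nilpotent semigroup. More generally, every finite
  semigroup satisfying $xyxzx=xzxyx$ has a direct product with a
  finite nilpotent semigroup for which irredundant bases of
  pseudoidentities exist if and only if irredundant bases of
  identities do.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A finite semigroup may be described equationally in two ways: the
variety it generates is defined by identities, while the pseudovariety
it generates is defined by pseudoidentities \cite{Reiterman:1982}.
When no finite basis is available, the next best thing is an
irredundant basis, one from which no member can be omitted. For
identities, it is well understood that such a basis may fail to exist.
Trahtman \cite{Trahtman:1977} constructed a variety of semigroups
without one, and finite semigroups with this property were given by
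Mashevitzky \cite{Mashevitzky:1983}, Sapir \cite{Sapir:1991}, and Lee
\cite{Lee:2015}. On the other hand, Jackson \cite{Jackson:2005} found
finite semigroups with infinite irredundant bases of identities.

As far as finite bases are concerned, the two descriptions of a finite
semigroup agree, by a theorem of Sapir (see the survey
\cite{Volkov:2001}). This is no longer so for irredundant bases.
Volkov \cite{Volkov:1996} showed that there are pseudovarieties with
no irredundant basis, but he also observed that a finite semigroup
with no irredundant basis of identities may well have an irredundant
basis of pseudoidentities. The reason is that pseudoidentities can
exclude the cyclic groups of prime order one at a time, and each such
group may then serve to make one member of a basis indispensable. He
asked whether there is a finite semigroup with no irredundant basis of
pseudoidentities \cite{Volkov:1996,Volkov:2001}.

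The main result of this paper (Theorem~\ref{t:main}) is an affirmative
answer. We obtain it in a stronger form: our semigroup generates a
pseudovariety which is not finitely based and yet has only finitely
many covers in the lattice of all pseudovarieties of semigroups. The
starting point is the semigroup $A_2\times C_2$, which generates the
same variety as Mashevitzky's example and whose identities are known
\cite{Lee&Volkov:2011,Volkov&Goldberg&Kublanovsky:2011}. By itself, it
does have an irredundant basis of pseudoidentities. We multiply it by
a nilpotent semigroup which is designed so that, in every basis of
pseudoidentities of the product, at most two members suffice to define
a locally finite pseudovariety. This puts the primes out of use.

The construction of the nilpotent factor applies to every finite
semigroup satisfying the identity $xyxzx=xzxyx$. We show that, once
this factor is present, the existence of irredundant bases is the same
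problem for pseudoidentities as for identities
(Theorem~\ref{t:transfer}).

\section{Preliminaries}
\label{sec:prelim}

This section fixes notation and states the results that we take from
the literature. See \cite{Burris&Sankappanavar:1981} for varieties and
\cite{Almeida:1995} for pseudovarieties and pseudoidentities.

All pseudovarieties are pseudovarieties of semigroups. The one
generated by a finite semigroup $S$ is denoted $\gen S$; it consists
of the finite semigroups that satisfy all identities of~$S$. A
\emph{pseudoidentity} is a formal equality between two implicit
operations in finitely many variables, and $\op\Sigma\cl$ stands for
the class of all finite semigroups satisfying a set $\Sigma$ of
pseudoidentities. As usual, $s^\omega$ is the idempotent power of an
element $s$ of a finite semigroup and $s^{\omega+n}=s^\omega s^n$.

If $\pv V=\op\Sigma\cl$, then $\Sigma$ is a \emph{basis} of~\pv V. A
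member $\varepsilon$ of~$\Sigma$ is \emph{essential} if some finite
semigroup satisfies $\Sigma\setminus\{\varepsilon\}$ and
fails~$\varepsilon$. The basis is \emph{irredundant} if all its
members are essential. The same terminology applies to bases of
identities of varieties, where infinite semigroups are also allowed as
witnesses. In both settings, a basis in which all but finitely many
members are essential contains an irredundant basis: keep the
essential members, together with a minimal set of the others that
still yields a basis.

A pseudovariety \pv U \emph{covers} \pv V if $\pv V\subsetneqq\pv U$
and no pseudovariety lies strictly between them. We say that \pv V is
\emph{locally finite} if, for each~$d$, it has only finitely many
$d$-generated members up to isomorphism. This is the case for~$\gen
S$, and for the class of finite members of a locally finite variety. A
locally finite pseudovariety is the class of finite members of the
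variety it generates. Within such a pseudovariety, every implicit
operation coincides with a word, and so every pseudoidentity is
equivalent to an identity.

We use the following classical theorem of Birkhoff (see
\cite[Section~V.4]{Burris&Sankappanavar:1981}): for a finite semigroup
$S$ and a positive integer~$d$, the identities of $S$ in at most $d$
variables follow from finitely many of them.

Let $C_n$ be the cyclic group of order $n$ and let $A_2$ be the
five-element semigroup with zero given by the presentation
$$\langle a,b: a^2=aba=a,\ bab=b,\ b^2=0\rangle.$$
The following statement combines Proposition~3 and Theorem~1
of~\cite{Volkov&Goldberg&Kublanovsky:2011}; see
also~\cite{Lee&Volkov:2011}.

\begin{Thm}
  \label{t:AC2}
  An identity holds in $A_2\times C_2$ if and only if its two sides
  have the same first letter, the same last letter, and the same
  factors of length two, and each variable occurs in them with the
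  same parity. The following is a basis of identities for
  $A_2\times C_2$:
  \begin{align}
    \label{eq:b1}
    x^2&=x^4\\
    \label{eq:b2}
    xyx&=(xy)^3x\\
    \label{eq:b3}
    xyxzx&=xzxyx\\
    \label{eq:b4}
    (x_1^2\cdots x_n^2)^2&=(x_1^2\cdots x_n^2)^3\quad(n\ge2).
  \end{align}
\end{Thm}

In particular, the two sides of an identity of $A_2\times C_2$ involve
the same variables.

\section{Covers and irredundant bases}
\label{sec:covers}

The connection between irredundant bases and covers is well known for
varieties and quasivarieties \cite{Gorbunov:1977}. The usual argument
rests on the compactness of equational logic, which is not available
for pseudoidentities. For a finitely generated pseudovariety, local
finiteness may be used instead.

\begin{Lemma}
  \label{l:covers}
  Let $S$ be a finite semigroup. If a basis of $\pv V=\gen S$ has at
  least $n$ essential members, then \pv V has at least $n$ covers.
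\end{Lemma}

\begin{proof}
  Let $\varepsilon$ be an essential member of a basis~$\Sigma$, say in
  $d$ variables, and choose a finite semigroup $T$ which satisfies
  $\Sigma\setminus\{\varepsilon\}$ and fails~$\varepsilon$. Every
  pseudovariety \pv U with
  $\pv V\subsetneqq\pv U\subseteq\gen{S\times T}$ satisfies
  $\Sigma\setminus\{\varepsilon\}$ and, therefore,
  fails~$\varepsilon$. Hence, \pv U contains $\gen{S\times T'}$ for
  some $d$-generated semigroup $T'\in\gen{S\times T}\setminus\pv V$.
  There are only finitely many pseudovarieties $\gen{S\times T'}$ of
  this form, and a minimal one among them covers~\pv V. Since
  $\varepsilon$ is the only member of $\Sigma$ which this cover fails,
  distinct essential members yield distinct covers.
\end{proof}

Before constructing a semigroup with few covers, we show what has to
be prevented. The next proposition is an instance of the phenomenon
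observed by Volkov \cite{Volkov:1996}; it is not needed for the proof
of the main theorem.

\begin{Prop}
  \label{p:AC2-irredundant}
  The pseudovariety $\gen{A_2\times C_2}$ has an infinite irredundant
  basis.
\end{Prop}

\begin{proof}
  For a prime $p$ and an element $s$ of a finite semigroup, let
  $s^{(p)}$ be the $p$-part of $s^{\omega+1}$ in the cyclic group that
  it generates. This defines an implicit operation. Enumerate the odd
  primes as $p_2,p_3,\ldots$ and let
  $w_n=x_1^{(p_n)}x_2^\omega\cdots x_n^\omega$. Consider the set
  $\Sigma$ consisting of~\eqref{eq:b3} together with
  $$x^2=x^2\bigl(x^{(2)}\bigr)^2,\qquad
  xyx=\bigl((xy)^{(2)}\bigr)^2xyx,\qquad
  w_n^{\omega+1}=w_n^\omega\quad(n\ge2).$$
  Substituting $x$ for all variables in $w_n^{\omega+1}=w_n^\omega$
  gives $x^{(p_n)}=x^\omega$. Thus, all subgroups of a member of
  $\op\Sigma\cl$ are $2$-groups, as are those of a member of
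  $\gen{A_2\times C_2}$. In a finite semigroup with this property, we
  have $x^{(2)}=x^{\omega+1}$ and $x^{(p_n)}=x^\omega$. The first
  displayed pseudoidentity then reads $x^2=x^{\omega+4}$, which is
  equivalent to~\eqref{eq:b1}. In its presence $x^\omega=x^2$, and the
  remaining ones become \eqref{eq:b2} and~\eqref{eq:b4}. By
  Theorem~\ref{t:AC2}, $\Sigma$~is a basis of $\gen{A_2\times C_2}$.

  The group $C_{p_n}$ satisfies every member of $\Sigma$ except
  $w_n^{\omega+1}=w_n^\omega$. Hence, all but at most three members of
  $\Sigma$ are essential, and the result follows.
\end{proof}

\section{A transfer result}
\label{sec:transfer}

The purpose of this section is to construct nilpotent semigroups whose
presence in a pseudovariety forces every basis to have a finite part
which defines a locally finite pseudovariety.

Fix integers $k\ge2$ and $\ell\ge1$ and consider the words
$$u_1=xyxzx,\quad v_1=xzxyx,\quad
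u_2=x^{k+\ell}y^k,\quad v_2=x^ky^{k+\ell}.$$
Let $\Gamma_{k,\ell}=\{u_1=v_1,\ u_2=v_2\}$. Substituting $x^2$ for
$y$ in the second identity, we see that $\Gamma_{k,\ell}$ entails
\begin{equation}
  \label{eq:periodic}
  x^{3k+\ell}=x^{3k+2\ell}.
\end{equation}

\begin{Lemma}
  \label{l:locfin}
  The variety defined by $\Gamma_{k,\ell}$ is locally finite.
\end{Lemma}

\begin{proof}
  We use induction on the number of generators, the monogenic case
  being settled by~\eqref{eq:periodic}. Suppose that a semigroup $T$
  in the variety is generated by an element $a$ together with a finite
  subsemigroup~$T'$. The set $P=\{a^it: i\ge0,\ t\in T'\}$ is finite.
  Every element of $T\setminus T'$ is of the form
  $$t\,(ap_1)(ap_2)\cdots(ap_r)\,a\,a^jt',$$
  where $r,j\ge0$, $p_1,\ldots,p_r\in P$, and each of $t$ and $t'$ is
  either absent or in~$T'$. The identity $u_1=v_1$ allows us to
  interchange adjacent $p_i$, and so to group equal ones together.
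  By~\eqref{eq:periodic}, we may then assume that $j$ and the number
  of occurrences of each element of $P$ are less than $3k+2\ell$.
  Hence, $T$~is finite.
\end{proof}

For a finite set $W$ of words over $\{x,y,z\}$, let $R(W)$ be the Rees
quotient of $\{x,y,z\}^+$ by the ideal of all words that are not
factors of members of~$W$. None of the words $u_1,v_1,u_2,v_2$ is a
factor of another one, so that each of them annihilates
$R(\{u_1,v_1,u_2,v_2\})$ on both sides. We may therefore identify
$u_1$ with $v_1$ and $u_2$ with $v_2$ in this semigroup. The resulting
finite semigroup is denoted $N_{k,\ell}$, and
$\nu:\{x,y,z\}^+\to N_{k,\ell}$ is the natural homomorphism. Every
product of more than $2k+\ell$ elements of $N_{k,\ell}$ is zero.

\begin{Lemma}
  \label{l:N}
  The semigroup $N_{k,\ell}$ satisfies $\Gamma_{k,\ell}$.
\end{Lemma}

\begin{proof}
  Let $p,q,r\in\{x,y,z\}^+$. For the first identity, by symmetry it
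  suffices to consider the case where $\nu(pqprp)\ne0$. Suppose that
  $pqprp$ is a factor of $u_2$ or of~$v_2$, so that it belongs to
  $x^*y^*$. If it involved both letters, then $p$ would start with $x$
  and end with~$y$, and an occurrence of $y$ would precede one of~$x$.
  Hence, $pqprp$ is a power of a letter and coincides with $prpqp$.
  Otherwise, $pqprp$ has length five and is one of the words $u_1$
  and~$v_1$, in which case $prpqp$ is the other one.

  For the second identity, suppose that $\nu(p^{k+\ell}q^k)\ne0$. The
  word $p^{k+\ell}q^k$ contains a cube and has length at least
  $2k+\ell$, whence it is $u_2$ or~$v_2$ and $p$ and $q$ are letters.
  This is only possible if $p=x$ and $q=y$, and then both sides take
  the value $\nu(u_2)=\nu(v_2)$. The case where
  $\nu(p^kq^{k+\ell})\ne0$ is similar.
\end{proof}

Let $T_i=R(\{u_i\})$ for $i=1,2$. Since $v_i$ is not a factor
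of~$u_i$, the semigroup $T_i$ fails the identity $u_i=v_i$. The point
of the construction is that, in the presence of $N_{k,\ell}$, it is
the only obstruction to that identity.

\begin{Lemma}
  \label{l:excluded}
  A pseudovariety containing $N_{k,\ell}$ satisfies $u_i=v_i$ if and
  only if it does not contain~$T_i$.
\end{Lemma}

\begin{proof}
  Suppose that the pseudovariety contains a semigroup $M$ for which
  there is a homomorphism $\psi:\{x,y,z\}^+\to M$ with
  $\psi(u_i)\ne\psi(v_i)$. Let
  $\theta=(\nu,\psi):\{x,y,z\}^+\to N_{k,\ell}\times M$. A proper
  factor of $u_i$ is the only word with its image under~$\nu$, while
  $\nu^{-1}(\nu(u_i))=\{u_i,v_i\}$. Hence, every factor of $u_i$ is
  the only word with its image under~$\theta$. It follows that $T_i$
  is a homomorphic image of the image of~$\theta$, and so it belongs
  to the pseudovariety. The converse was noted above.
\end{proof}

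We may now compare the two kinds of irredundant bases.

\begin{Thm}
  \label{t:transfer}
  Let \pv V be a pseudovariety such that
  $N_{k,\ell}\in\pv V\subseteq\op\Gamma_{k,\ell}\cl$ and let \Cl V be
  the variety it generates. Then \pv V has an irredundant basis of
  pseudoidentities if and only if \Cl V has an irredundant basis of
  identities.
\end{Thm}

\begin{proof}
  By Lemma~\ref{l:locfin}, \Cl V is locally finite and \pv V is its
  class of finite members.

  Let $\Sigma$ be an irredundant basis of~\pv V. As neither $T_1$ nor
  $T_2$ belongs to~\pv V, there is a subset $\Sigma_0$ of~$\Sigma$,
  with at most two members, such that $T_1,T_2\notin\op\Sigma_0\cl$.
  By Lemma~\ref{l:excluded}, we have
  $\op\Sigma_0\cl\subseteq\op\Gamma_{k,\ell}\cl$. For each
  $\varepsilon\in\Sigma$, choose an identity $\varepsilon'$ which is
  equivalent to $\varepsilon$ within the locally finite pseudovariety
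  $\op\Gamma_{k,\ell}\cl$. The set
  $\Sigma'=\Gamma_{k,\ell}\cup\{\varepsilon':\varepsilon\in\Sigma\}$
  defines a locally finite variety with class of finite members~\pv V,
  and so it is a basis of~\Cl V. If
  $\varepsilon\in\Sigma\setminus\Sigma_0$, then a finite semigroup
  which witnesses that $\varepsilon$ is essential in $\Sigma$
  satisfies $\Gamma_{k,\ell}$. It therefore witnesses that
  $\varepsilon'$ is essential in~$\Sigma'$. Thus, $\Sigma'$ contains
  an irredundant basis of~\Cl V.

  Conversely, let $\Sigma$ be an irredundant basis of~\Cl V, so that
  $\pv V=\op\Sigma\cl$. Some finite subset $\Sigma_0$ of $\Sigma$
  entails $\Gamma_{k,\ell}$. For
  $\varepsilon\in\Sigma\setminus\Sigma_0$, there is a finitely
  generated semigroup satisfying $\Sigma\setminus\{\varepsilon\}$ and
  failing~$\varepsilon$, which is finite by Lemma~\ref{l:locfin}.
  Hence, all but finitely many members of $\Sigma$ remain essential
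  when $\Sigma$ is viewed as a basis of~\pv V, and so $\Sigma$
  contains an irredundant basis of~\pv V.
\end{proof}

Every finite semigroup satisfies $x^k=x^{k+\ell}$, and therefore also
$u_2=v_2$, for some $k\ge2$ and $\ell\ge1$. Together with
Lemma~\ref{l:N}, this yields the following.

\begin{Cor}
  \label{c:transfer}
  For every finite semigroup $T$ satisfying $xyxzx=xzxyx$, there is a
  finite nilpotent semigroup $N$ such that $T\times N$ has an
  irredundant basis of pseudoidentities if and only if it has an
  irredundant basis of identities.\qed
\end{Cor}

\section{The example}
\label{sec:example}

For the rest of the paper, we take $k=\ell=2$ and we let
$$N=N_{2,2},\qquad S=A_2\times C_2\times N,\qquad \pv V=\gen S.$$
Thus, $\Gamma=\Gamma_{2,2}$ consists of the identities $xyxzx=xzxyx$
and $x^4y^2=x^2y^4$, it entails $x^8=x^{10}$, and all products of
seven elements of $N$ are zero. By Theorem~\ref{t:AC2} and
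Lemma~\ref{l:N}, the semigroup $S$ satisfies~$\Gamma$.

\subsection{A description of the pseudovariety}
\label{sec:description}

For $n\ge2$, let $\delta_n$ be the identity
$$(x_1^8\cdots x_n^8)^8=(x_1^8\cdots x_n^8)^9.$$
It holds in $A_2\times C_2$ by \eqref{eq:b1} and~\eqref{eq:b4}, and it
holds in $N$ because both sides vanish. Let \pv W be the pseudovariety
defined by all identities of $S$ in at most $28$ variables. Note that
$\pv V\subseteq\pv W\subseteq\op\Gamma\cl$. The proof of the next
proposition is a standard argument for joins with nilpotent varieties
(cf.~\cite{Almeida:1995}).

\begin{Prop}
  \label{p:description}
  The equality $\pv V=\pv W\cap\op\delta_n:n\ge2\cl$ holds.
\end{Prop}

\begin{proof}
  Let $T\in\pv W$ satisfy every~$\delta_n$. We need to show that $T$
  satisfies all identities of~$S$. Call an identity \emph{long} if
  both its sides have length at least seven. By an \emph{application}
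  of an identity $u=v$ we mean an identity
  $p\,\varphi(u)\,q=p\,\varphi(v)\,q$, where $\varphi$ is a
  substitution of nonempty words for variables and $p$ and $q$ are
  possibly empty words.

  We claim that $T$ satisfies every long application of \eqref{eq:b1}
  and of~\eqref{eq:b2}. Such an application is assembled from at most
  four words, namely $p$, $q$, $\varphi(x)$, and possibly
  $\varphi(y)$, each of which appears on both sides. Replace each of
  these words, say of length~$d$, by a product of $\min\{d,7\}$ new
  variables. We obtain an application of the same identity which
  involves at most $28$ variables and has the given one as a
  substitution instance. It is still long: either the lengths of the
  sides did not change, or one of the four words was replaced by a
  word of length seven. Hence, it holds both in $A_2\times C_2$ and
  in~$N$, and therefore in~$T$. This proves the claim.

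  By long applications of~\eqref{eq:b1}, the two sides
  of~\eqref{eq:b4} may be transformed into the corresponding sides
  of~$\delta_n$. Thus, $T$ satisfies \eqref{eq:b4}. It also satisfies
  \eqref{eq:b3}, which belongs to~$\Gamma$.

  Finally, let $w=w'$ be an identity of $S$ involving more than $28$
  variables. By Theorem~\ref{t:AC2}, it is obtained by transitivity
  from applications of \eqref{eq:b1}--\eqref{eq:b4}. All words in such
  a chain involve the same variables as~$w$, so that all the
  applications are long. By the above, $T$ satisfies $w=w'$.
\end{proof}

\subsection{Unwinding a product of idempotents}
\label{sec:unwinding}

In a semigroup satisfying $x^8=x^{10}$, the values of $x^8$ are the
idempotents. The failure of $\delta_n$ therefore means that some
product $g$ of $n$ idempotents is such that $g^8\ne g^9$. The next
lemma replaces this product by an arbitrarily long cycle of
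idempotents in which there are no shortcuts. Rees matrix semigroups
built on long cycles are a familiar tool for proving that semigroups
such as $A_2\times C_2$ are not finitely based
\cite{Mashevitzky:1983,Volkov:1989}.

\begin{Lemma}
  \label{l:unwinding}
  Let $T$ be a finite semigroup which satisfies $x^8=x^{10}$ and fails
  $\delta_n$, and let $r\ge2$. Then there is a semigroup
  $M\in\gen{T\times A_2\times C_2}$ which satisfies $\delta_r$ and
  fails $\delta_m$ for some~$m$.
\end{Lemma}

\begin{proof}
  Choose idempotents $e_1,\ldots,e_n$ of $T$ such that
  $g=e_1\cdots e_n$ satisfies $g^8\ne g^9$, and define $e_i$ for every
  integer $i$ by reading the index modulo~$n$. Let $q$ be an odd
  positive integer such that $m=nq>r$. In particular, $m\ge3$.

  Let $K$ be the semigroup consisting of a zero together with all
  pairs $(i,j)$ of residues modulo~$m$, where
  $$(i,j)(i',j')=
  \begin{cases}
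    (i,j')&\text{if }i'\in\{j,j+1\},\\
    0&\text{otherwise.}
  \end{cases}$$
  Under an evaluation in~$K$, a word is zero exactly when one of its
  factors of length at most two is zero; otherwise, its value is
  determined by the values of its first and last letters. Hence,
  Theorem~\ref{t:AC2} gives $K\in\gen{A_2\times C_2}$.

  For an integer $i$, the element $a_i=(e_i,(i,i))$ of $T\times K$ is
  an idempotent which depends only on the residue of $i$ modulo~$m$.
  Let $M$ be the Rees quotient of the subsemigroup generated by the
  $a_i$ by the ideal of its elements with second component~$0$. Then
  $M\in\gen{T\times A_2\times C_2}$ and $M$ satisfies $x^8=x^{10}$.
  The nonzero elements of $M$ are the products
  $$a[i,d]=a_ia_{i+1}\cdots a_{i+d}\quad(d\ge0),$$
  although the same element may be so written in several ways. The
  product $a[i,d]\,a[j,d']$ is nonzero if and only if
  $j\equiv i+d+\eta\pmod m$ for some $\eta\in\{0,1\}$, in which case
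  \begin{equation}
    \label{eq:product}
    a[i,d]\,a[j,d']=a[i,d+\eta+d'].
  \end{equation}
  In particular, the square of $a[i,d]$ is nonzero if and only if $m$
  divides $d+\eta$ for some $\eta\in\{0,1\}$, and then
  \begin{equation}
    \label{eq:power}
    a[i,d]^s=a[i,s(d+\eta)-\eta]\quad(s\ge1).
  \end{equation}

  The powers of $a_1\cdots a_m=(g^q,(1,m))$ are nonzero. Since $q$ is
  odd, the first components of its eighth and ninth powers are
  respectively $g^8$ and~$g^9$. Thus, $M$ fails~$\delta_m$.

  It remains to show that $h^8=h^9$ whenever $h=s_1^8\cdots s_r^8$
  with $s_1,\ldots,s_r\in M$. We may assume that $h^2\ne0$.
  By~\eqref{eq:power}, each $s_j^8$ may be written in the form
  $a[i_j,d_j]$ with $d_j$ congruent to $0$ or to $-1$ modulo~$2m$.
  By~\eqref{eq:product}, there are $\eta_1,\ldots,\eta_r\in\{0,1\}$
  such that $h=a[i_1,L-\eta_r]$, where
  $$L=\sum_{j=1}^r(d_j+\eta_j)$$
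  is divisible by~$m$. On the other hand, $L$ is congruent modulo $2m$
  to an integer in the interval $[-r,r]$. As $r<m$, that integer must
  be~$0$, so that $L=2cm$ for some $c\ge0$. If $c=0$, then $h=a_{i_1}$
  is an idempotent. Otherwise, let $b=a[i_1,m-1]$.
  From~\eqref{eq:power}, we obtain, for every $s\ge1$,
  $$h^s=
  \begin{cases}
    b^{2cs}&\text{if }\eta_r=1,\\
    b^{2cs}a_{i_1}&\text{if }\eta_r=0.
  \end{cases}$$
  Since $b^{16c}=b^{18c}$, we conclude that $h^8=h^9$.
\end{proof}

We apply the lemma twice.

\begin{Prop}
  \label{p:no-cover}
  No cover of \pv V is contained in~\pv W.
\end{Prop}

\begin{proof}
  Suppose that $\pv V\subsetneqq\pv U\subseteq\pv W$ and choose
  $T\in\pv U\setminus\pv V$. By Proposition~\ref{p:description}, $T$
  fails some~$\delta_n$. Lemma~\ref{l:unwinding}, with $r=n$, provides
  a semigroup $M\in\pv U\setminus\pv V$ which satisfies~$\delta_n$.
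  Hence, $\pv U\cap\op\delta_n\cl$ lies strictly between \pv V
  and~\pv U.
\end{proof}

\begin{Prop}
  \label{p:nfb}
  The pseudovariety \pv V has no finite basis of pseudoidentities.
\end{Prop}

\begin{proof}
  Suppose that \pv V has a basis whose members involve at most $d$
  variables each. Then a finite semigroup belongs to \pv V whenever
  all its $d$-generated subsemigroups do. By Birkhoff's theorem, the
  identities of $A_2\times C_2$ in at most $d$ variables follow from
  finitely many of the identities \eqref{eq:b1}--\eqref{eq:b4}. In the
  presence of~\eqref{eq:b1}, the identity $\delta_r$ entails
  \eqref{eq:b4} for every $n\le r$, as is seen by substituting $x_n$
  for $x_{n+1},\ldots,x_r$. Hence, there is $r\ge2$ such that every
  finite semigroup satisfying \eqref{eq:b1}--\eqref{eq:b3} and
  $\delta_r$ has all its $d$-generated subsemigroups in
  $\gen{A_2\times C_2}$, and so belongs to~\pv V.

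  Let $T$ be the completely simple Rees matrix semigroup over
  $C_2=\{1,g\}$ with sandwich matrix
  $\left(\begin{smallmatrix}1&1\\1&g\end{smallmatrix}\right)$. It
  satisfies $x^3=x$ and, as $C_2$ is Abelian, also~\eqref{eq:b3}.
  Thus, it satisfies \eqref{eq:b1}--\eqref{eq:b3}. It fails
  $\delta_2$, because the product of the idempotents $(1,1,2)$ and
  $(2,1,1)$ is $(1,g,1)$. The semigroup $M$ given by
  Lemma~\ref{l:unwinding} therefore satisfies
  \eqref{eq:b1}--\eqref{eq:b3} and~$\delta_r$, but fails
  some~$\delta_m$. This contradicts the choice of~$r$.
\end{proof}

\subsection{The main theorem}
\label{sec:main}

It only remains to count the covers of~\pv V.

\begin{Thm}
  \label{t:main}
  The pseudovariety generated by the finite semigroup
  $A_2\times C_2\times N$ is not finitely based and has only finitely
  many covers in the lattice of all pseudovarieties of semigroups. It
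  has no irredundant basis of pseudoidentities.
\end{Thm}

\begin{proof}
  Let \pv U be a cover of~\pv V, and note that $\pv U=\gen{S\times T}$
  for every $T\in\pv U\setminus\pv V$. If \pv U fails one of the two
  identities of~$\Gamma$ then, by Lemma~\ref{l:excluded}, we may take
  for $T$ one of the semigroups $T_1$ and~$T_2$. Suppose next that \pv
  U satisfies~$\Gamma$. By Proposition~\ref{p:no-cover}, \pv U fails
  some identity of $S$ in at most $28$ variables. We may then take for
  $T$ a $28$-generated semigroup satisfying~$\Gamma$, and there are
  only finitely many of these by Lemma~\ref{l:locfin}. Hence, \pv V
  has only finitely many covers.

  By Proposition~\ref{p:nfb}, every basis of \pv V is infinite while,
  by Lemma~\ref{l:covers}, only finitely many of its members are
  essential. Thus, no basis of \pv V is irredundant.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

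Pseudoidentities do not always provide an irredundant basis for a
finite semigroup. For our example, the number of essential members is
even bounded independently of the basis. In view of
Proposition~\ref{p:AC2-irredundant}, the example also shows that the
existence of an irredundant basis of pseudoidentities may be destroyed
by a finite nilpotent direct factor.

The only use of the identity $xyxzx=xzxyx$ in
Section~\ref{sec:transfer} is to secure local finiteness by means of
an identity that a nilpotent semigroup can satisfy with nonzero
values. We do not know whether Corollary~\ref{c:transfer} extends to
all finite semigroups that lie in a finitely based locally finite
variety. Our example has a nontrivial subgroup and is not a monoid,
and we have not determined whether there are examples which are
aperiodic or which are monoids.

\end{document}
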